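\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lam}{\Lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CP}{\mathbb{CP}}

\title[Eigenvalue crossings and conformal K\"ahler rigidity]
{Eigenvalue Crossings and Conformal K\"ahler Rigidity in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
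\subjclass[2020]{Primary 53C25, 53C24; Secondary 53C18, 53C55}
\keywords{Einstein four-manifolds, harmonic self-dual Weyl tensor,
conformally K\"ahler metrics, eigenvalue crossings, residue formula}

\begin{document}

\begin{abstract}
Let $(M,h)$ be a compact oriented four-manifold with harmonic self-dual Weyl
curvature $W^+$, for instance an Einstein manifold. We prove that, if the two
largest eigenvalues of $W^+$ are equal and nonzero only on a set of zero
two-dimensional Hausdorff measure, then either $W^+\equiv0$ or, up to a double
cover, $h$ is conformal to a K\"ahler metric with positive scalar curvature.
This removes the uniform gap from a theorem of Catino and Dameno, and lets the
eigenvalues meet. More generally, $W^+$ has local continuous eigenframes if and
only if $W^+\equiv0$ or $h$ is locally conformal to a K\"ahler metric with
nowhere vanishing scalar curvature. For every other compact Einstein metric,
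such frames fail to exist on a set of positive and finite two-dimensional
measure, and a residue formula relates the deviation from the K\"ahler spectrum
to an integral over this set. We also treat K\"ahler--Einstein surfaces and
complete manifolds without curvature decay.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,h)$ be a smooth, connected, oriented Riemannian four-manifold with
scalar curvature $s$. We regard its self-dual Weyl curvature $W^+$ as a
symmetric trace-free endomorphism of $\Lam^+$, with eigenvalues
\[
\alpha\geq\beta\geq\gamma .
\]
We are interested in metrics with $\delta W^+=0$, a class that contains all
Einstein metrics. Derdzi\'nski \cite{Derdzinski} showed that such a metric is
locally conformally K\"ahler on $\{W^+\neq0\}$ if two eigenvalues coincide
everywhere. On compact manifolds, an inequality can force this coincidence.
Wu \cite{Wu} used the condition $\beta<0$, and LeBrun \cite{LeBrun2021} weakened
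it to $W^+\neq0$ and $\beta\leq\alpha/4$. Kim \cite{Kim1,Kim2} studied pinching
conditions of this kind in the presence of zeros of $W^+$. The strongest results
we know of are due to Catino and Dameno \cite[Theorems 1.1, 1.2 and 1.4]{CD}.
They obtain a conformal K\"ahler metric with positive scalar curvature if either
\begin{itemize}
\item $\delta W^+=0$ and $\alpha>\beta$ everywhere, or
\item $h$ is Einstein, $W^+\not\equiv0$, and $\beta\leq\rho_0\alpha$ for a
constant $\rho_0<1$.
\end{itemize}

Both hypotheses keep $\beta/\alpha$ away from $1$. In particular, the
\emph{crossing set}
\[
\Sigma:=\{\alpha=\beta>0\}
\]
is empty. Our first result needs no gap, and it allows $\Sigma$ to be nonempty.
We write $\cH^k$ for the $k$-dimensional Hausdorff measure.

\begin{theorem}\label{thm:simple}
Let $(M,h)$ be a compact oriented four-manifold with $\delta W^+=0$. If
\[
\cH^2(\Sigma)=0,
\]
then either $W^+\equiv0$ or, up to a double cover, $h$ is conformal to a
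K\"ahler metric with positive scalar curvature.
\end{theorem}

Nothing is assumed about the zeros of $W^+$. The statement goes beyond
\cite{CD} even for Einstein metrics with $\Sigma=\varnothing$, since
$\beta/\alpha$ could tend to $1$ near a zero.

Theorem \ref{thm:simple} is a special case of a characterization, which shows
that a crossing matters only if the eigenlines are singular along it. Define the
\emph{branch locus} $\cB$ as the closed set of points having no neighborhood on
which $\Lam^+$ admits a continuous orthonormal frame of eigenforms of $W^+$. The
frame is not required to respect the order of the eigenvalues. Put
\[
\cB_+:=\cB\cap\Sigma .
\]

\begin{theorem}\label{thm:main}
Let $(M,h)$ be a compact oriented four-manifold with $\delta W^+=0$. The
following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cH^2(\cB_+)=0$;
\item $\cB=\varnothing$;
\item either $W^+\equiv0$ or, up to a double cover, $h$ is conformal to a
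K\"ahler metric with nowhere vanishing scalar curvature.
\end{enumerate}
\end{theorem}

Here and below, complex structures are compatible with the orientation.
Condition (i) allows $\Sigma$ to contain hypersurfaces or open sets. For
Einstein metrics it is optimal, because $\cH^2(\cB_+)$ is always finite.

\begin{corollary}\label{cor:einstein}
A compact oriented Einstein four-manifold satisfies exactly one of the
following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W^+\equiv0$;
\item $s>0$ and, up to a double cover, $h$ is conformal to a K\"ahler metric
with positive scalar curvature;
\item $s<0$ and, up to a double cover, $h$ is K\"ahler--Einstein;
\item $0<\cH^2(\cB_+)<\infty$.
\end{enumerate}
\end{corollary}

By LeBrun's classification \cite{LeBrun2012}, the metrics in (b) are, up to
scale and covering, the K\"ahler--Einstein del Pezzo metrics, the Page metric
and the Chen--LeBrun--Weber metric. Case (d) occurs for each sign of $s$
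(Section \ref{sec:sharp}). It also contains the non-Hermitian positive Einstein
metrics recently found by Ozuch \cite{Ozuch}, Li and Sun \cite{LiSun}, and
Broder and Lafuente \cite{BL}. The last two papers prove rigidity theorems for
$W^+$ under toric symmetry and topological assumptions, neither of which is made
here.

Case (d) is governed by an exact formula. Let $\omega_1$ and $\omega_3$ be
eigenforms of length $\sqrt2$ for $\alpha$ and $\gamma$. Where these eigenvalues
are simple, the forms are defined up to sign. Where $\alpha>\beta$, set
\begin{equation}\label{eq:E}
\cE:=2\alpha^{-1/3}\Big[(\beta-\gamma)^2+
\frac{(\alpha-\beta)(\alpha-\gamma)}{3\alpha}
\big(|\nabla\omega_1|^2-|\delta\omega_1|^2\big)\Big].
\end{equation}
Both terms are nonnegative. In Section \ref{sec:vortex} we attach to $W^+$ a
nonnegative measure $\sigma$ on $\Sigma$ and a two-dimensional current $Z$,
twisted by the sign of $\omega_3$. The current records the winding of the top
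eigenline around $\Sigma$.

\begin{theorem}\label{thm:residue}
In case \textup{(d)} of Corollary \ref{cor:einstein}, $Z$ is a rectifiable
current with integer multiplicities and finite mass, carried by $\cB_+$, and
\begin{equation}\label{eq:residue}
\int_M\cE\,d\mu+\int_\Sigma\alpha^{-1/3}\,d\sigma
=3\pi\int_Z\alpha^{2/3}\omega_3 .
\end{equation}
In particular, if $\|Z\|$ denotes the mass measure of $Z$, then
\begin{equation}\label{eq:area}
\int_M\alpha^{-1/3}(\beta-\gamma)^2\,d\mu
\leq\frac{3\pi}{2}\int_{\cB_+}\alpha^{2/3}\,d\|Z\| .
\end{equation}
\end{theorem}

The proofs start from the pointwise identity underlying \cite{CD}, which we
write as $\dv X=\cE$. As $\beta/\alpha\to1$, the coefficient of the gradient term
in $\cE$ tends to zero. Hence $\cE$ no longer controls $X$, and the capacity
argument of \cite{CD} does not apply. We estimate $X$ by other means: the
discriminant of $W^+$ vanishes to finite order, and this bounds the total
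rotation of the eigenframe along every short coordinate segment. We can then
compute $\dv X$ as a distribution. Its singular part consists of a term with a
favorable sign and a term given by $Z$.

The same results sharpen the pinching theorems of Siu and Yang \cite{SiuYang},
Guan \cite{Guan}, and Catino and Dameno \cite[Theorem 1.8]{CD}. On a K\"ahler
surface, let $H_{\min}$, $H_{\mathrm{av}}$ and $H_{\max}$ be the pointwise
minimum, average and maximum of the holomorphic sectional curvature. Where
$H_{\max}>H_{\min}$, put
\[
\Theta=\frac{H_{\mathrm{av}}-H_{\min}}{H_{\max}-H_{\min}} .
\]
For K\"ahler--Einstein metrics one has $\Theta\leq2/3$, and \cite{CD} requires
$\sup\Theta<2/3$.

\begin{corollary}\label{cor:KE}
Let $(M,h,J)$ be a compact K\"ahler--Einstein surface with $s\leq0$. If
$\cH^2(\{\Theta=2/3\})=0$, then $h$ is flat or $M$ is a quotient of the complex
ball. More generally, $h$ is locally symmetric if and only if the branch locus
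of $W^-$ meets $\{\Theta=2/3\}$ in an $\cH^2$-null set.
\end{corollary}

On complete manifolds we need a gap only near infinity.

\begin{theorem}\label{thm:noncompact}
Let $(M,h)$ be a complete, noncompact, oriented four-manifold with
$\delta W^+=0$ and $\cH^2(\cB_+)=0$. Assume that $\beta\leq\rho_0\alpha$ outside
a compact set, for some $\rho_0<1$, and that the balls about some point satisfy
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}\ \frac1{R^2}\int_{B_{2R}\setminus B_R}
\min\{\alpha,R^{-2}\}^{2/3}\,d\mu<\infty .
\end{equation}
Then either $W^+\equiv0$ or, up to a double cover, $h$ is conformal to a
K\"ahler metric with positive scalar curvature.
\end{theorem}

Condition \eqref{eq:growth} holds if $\operatorname{Vol}(B_R)=O(R^{10/3})$, with
no curvature decay at all. It also holds if $\operatorname{Vol}(B_R)=O(R^\nu)$
and $|W^+|=O(R^{-q})$ with $\nu\leq2+2q/3$. Thus Theorem \ref{thm:noncompact}
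contains \cite[Theorem 1.9]{CD} together with its endpoint. Unlike Theorem
\ref{thm:main}, it is not claimed to be optimal: for Ricci-flat metrics, we do
not know whether \eqref{eq:growth} or the gap at infinity can be dropped.

Section \ref{sec:frames} derives the identity $\dv X=\cE$. Section
\ref{sec:disc} studies the discriminant and proves the estimate for the
eigenframe, and Section \ref{sec:vortex} computes the singular part of $\dv X$.
Theorems \ref{thm:simple} and \ref{thm:main} are proved in Section
\ref{sec:proof}. Sections \ref{sec:einstein}, \ref{sec:KE} and
\ref{sec:noncompact} deal with Einstein metrics, K\"ahler--Einstein surfaces and
complete manifolds. Section \ref{sec:sharp} gives the examples.

\section{Derdzi\'nski's eigenframes}\label{sec:frames}

From now on we write $W=W^+$ and assume $\delta W=0$. We identify vectors with
one-forms, put $\Delta=\dv\nabla$, and normalize $|e^1\wedge e^2|=1$. The
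self-dual block of the curvature operator $\mathcal R$ is $W+\frac{s}{12}I$.

A local frame $(\omega_1,\omega_2,\omega_3)$ of $\Lam^+$ is \emph{admissible} if
$\omega_i=h(J_i\cdot,\cdot)$ with $J_i^2=-1$ and $J_1J_2=J_3$. These are the
oriented orthogonal frames with $|\omega_i|^2=2$. For a smooth admissible frame
and $(i,j,k)$ a cyclic permutation of $(1,2,3)$, define one-forms $a_i$ and
$V_i$ by
\[
\nabla\omega_i=a_k\otimes\omega_j-a_j\otimes\omega_k,\qquad V_i:=J_ia_i .
\]
Changing the signs of two of the $\omega_i$ does not affect $V_1,V_2,V_3$. The
next lemma is a form of Derdzi\'nski's local computations \cite{Derdzinski}; see
also \cite{Wu}.

\begin{lemma}\label{lem:frame}
In every smooth admissible frame,
\begin{equation}\label{eq:divV}
\dv V_i=\ip{W\omega_i}{\omega_i}+\frac s6+\ip{V_j}{V_k}-\ip{V_i}{V_j+V_k}.
\end{equation}
If $S$ is a smooth endomorphism of $\Lam^+$ with $S\omega_i=\lambda_i\omega_i$,
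then
\begin{equation}\label{eq:deltaS}
(\delta S)(\omega_i)=-J_i\big[d\lambda_i-(\lambda_i-\lambda_j)V_k
-(\lambda_i-\lambda_k)V_j\big].
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $V_i=J_ia_i$ gives
\[
\dv V_i=-\ip{da_i}{\omega_i}+\ip{J_ja_i}{a_k}-\ip{J_ka_i}{a_j}.
\]
The structure equation of $\Lam^+$ is $da_i+a_j\wedge a_k=-\mathcal R(\omega_i)$.
Since $a_i=-J_iV_i$, we have
\begin{gather*}
\ip{a_j\wedge a_k}{\omega_i}=\ip{V_j}{V_k},\\
\ip{J_ja_i}{a_k}=-\ip{V_i}{V_k},\qquad \ip{J_ka_i}{a_j}=\ip{V_i}{V_j},
\end{gather*}
and \eqref{eq:divV} follows. Next,
\[
(\nabla S)(\omega_i)=d\lambda_i\otimes\omega_i
+(\lambda_i-\lambda_j)a_k\otimes\omega_j
-(\lambda_i-\lambda_k)a_j\otimes\omega_k .
\]
Contracting, and using $J_ja_k=-J_iV_k$ and $J_ka_j=J_iV_j$, we get
\eqref{eq:deltaS}.
\end{proof}

Let $M_3$ be the open set where $\alpha>\beta>\gamma$. Unless another frame is
specified, $(\omega_1,\omega_2,\omega_3)$ is an admissible frame of eigenforms
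for $(\alpha,\beta,\gamma)$ on $M_3$. The $V_i$ are then globally defined on
$M_3$, and so is
\[
X:=\alpha^{-1/3}(\beta-\gamma)(V_2-V_3).
\]
The following identity is equivalent to the one that Catino and Dameno derive
for the metric $\alpha^{2/3}h$ \cite[Section 3]{CD}, building on
\cite{LeBrun2021}. We give a short proof in the metric $h$.

\begin{proposition}\label{prop:div}
On $M_3$ we have $\dv X=\cE>0$ and
\begin{equation}\label{eq:X}
X=\frac{\beta-\gamma}{\alpha-\gamma}
\big(\alpha^{-1/3}d\alpha-3\alpha^{2/3}V_3\big).
\end{equation}
Moreover, $X$ extends smoothly to $\{\alpha>\beta\}$.
\end{proposition}

\begin{proof}
Put $p=\alpha-\beta$, $q=\alpha-\gamma$ and $n=V_2-V_3$, so that $p+q=3\alpha$
and $q-p=\beta-\gamma$. Lemma \ref{lem:frame} gives
\begin{gather*}
d\alpha=qV_2+pV_3,\qquad d(q-p)=2(q-p)V_1+qV_2-pV_3,\\
\dv n=2(q-p)-2\ip{V_1}{n}.
\end{gather*}
The terms containing $V_1$ cancel in $\dv X$, and we obtain
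\begin{align*}
\alpha^{1/3}\dv X
&=2(q-p)^2+\Big\langle qV_2-pV_3-\frac{q-p}{p+q}(qV_2+pV_3),\,n\Big\rangle\\
&=2(q-p)^2+\frac{2pq}{p+q}|n|^2 .
\end{align*}
Since $\delta\omega_1=J_1(V_2+V_3)$ and $|\nabla\omega_1|^2=2|V_2|^2+2|V_3|^2$,
we have $|n|^2=|\nabla\omega_1|^2-|\delta\omega_1|^2$. Hence $\dv X=\cE$.

The identity $d\alpha=qn+3\alpha V_3$ gives \eqref{eq:X}. Finally,
$2d\alpha=3\alpha(V_2+V_3)+(q-p)n$ gives
$X=\alpha^{-1/3}(2d\alpha+3\alpha J_1\delta\omega_1)$, which is smooth wherever
$\alpha$ is simple.
\end{proof}

We also recall Derdzi\'nski's description of the degenerate case.

\begin{lemma}\label{lem:special}
Let $S$ be a divergence-free symmetric endomorphism of $\Lam^+$ with eigenvalues
$(-\lambda/2,-\lambda/2,\lambda)$, where $\lambda$ never vanishes. Let
$\omega_3$ be a local eigenform for $\lambda$ of length $\sqrt2$, and let
$u=|\lambda|^{1/3}$. Then $(u^2h,J_3)$ is K\"ahler and
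\begin{equation}\label{eq:u}
\Delta u=\Big(\frac s6-\frac12\ip{W\omega_3}{\omega_3}\Big)u .
\end{equation}
If $S=W$, the scalar curvature of $u^2h$ is $6\lambda u^{-2}$.
\end{lemma}

\begin{proof}
Every admissible completion of $\omega_3$ diagonalizes $S$, so \eqref{eq:deltaS}
gives $V_1=V_2=d\log u$. Adding the equations \eqref{eq:divV} for $i=1,2$ yields
\eqref{eq:u}. Passing from $h$ to $u^2h$ replaces $a_i$ by $a_i+J_i\,d\log u$.
This vanishes for $i=1,2$, so $J_3$ becomes parallel. The last assertion follows
from \eqref{eq:u} and the conformal transformation law for the scalar curvature.
\end{proof}

\section{The discriminant of $W^+$}\label{sec:disc}

Set
\[
N:=\{W=0\},\qquad D:=(\alpha-\beta)^2(\alpha-\gamma)^2(\beta-\gamma)^2 .
\]
The discriminant $D$ is a homogeneous polynomial of degree six in $W$. As a
$\Lam^+$-valued two-form, $W$ solves the Dirac equation
$(d^\nabla+\delta^\nabla)W=0$. It also satisfies the Weitzenb\"ock formula
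\cite{Derdzinski,LeBrun2021}
\begin{equation}\label{eq:weitz}
\Delta W=\frac s2W-6W^2+2|W|^2I .
\end{equation}
We use two known results, both on connected domains.
\begin{itemize}
\item A smooth vector-valued function with $|\Delta f|\leq C(|f|+|df|)$ that
vanishes to infinite order at a point is identically zero (Aronszajn
\cite{Aronszajn}).
\item In dimension four, the zero set of a nontrivial solution of a Dirac
equation has locally finite $\cH^2$-measure (B\"ar \cite[Corollary 1]{Baer}).
\end{itemize}
So if $W\not\equiv0$, then $W$ vanishes to finite order at each point and $N$
has locally finite $\cH^2$-measure.

Near a point where $W$ has a simple eigenvalue $-2m\neq0$, choose a smooth
admissible frame $(\hat\omega_1,\hat\omega_2,\omega_3)$ with
$W\omega_3=-2m\,\omega_3$. Denote its one-forms by $\hat a_i$ and $\hat V_i$. In
this frame
\begin{equation}\label{eq:block}
W=\begin{pmatrix}m+\xi&-\eta&0\\-\eta&m-\xi&0\\0&0&-2m\end{pmatrix},
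\qquad \zeta:=\xi+\sqrt{-1}\,\eta .
\end{equation}
The functions $m$ and $\zeta$ are smooth, and $D=4|\zeta|^2(9m^2-|\zeta|^2)^2$.

For Einstein metrics, the next trichotomy follows from analyticity and
\cite[Proposition 5]{Derdzinski}. We need it for smooth metrics with
$\delta W=0$.

\begin{proposition}\label{prop:types}
Exactly one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $W\equiv0$;
\item $W$ has exactly two distinct eigenvalues at every point;
\item $D$ vanishes to at most finite order at every point.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $W\not\equiv0$, and let $Y$ be the closed set where $D$ vanishes to
infinite order. It suffices to show that $Y$ is disjoint from $N$ and open.

\emph{Step 1: $Y\cap N=\varnothing$.} Let $x_0\in N$. Use normal coordinates at
$x_0$ and a radially parallel frame. The leading Taylor polynomial $P\not\equiv0$
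of $W$ is homogeneous of some degree $\ell\geq1$, and it is divergence-free on
flat $\mathbb R^4$. If the discriminant of $P$ is not identically zero, then $D$
vanishes to order $6\ell$ at $x_0$, and we are done.

Suppose that it is identically zero. Lemma \ref{lem:special}, applied to $S=P$
on flat space, shows that $|P|^{1/3}$ is harmonic on $\{P\neq0\}$. By B\"ar's
theorem $\{P=0\}$ has locally finite $\cH^2$-measure. It therefore has zero
capacity and is removable for bounded harmonic functions. So $|P|^{1/3}$ is a
nonnegative harmonic function on $\mathbb R^4$ that vanishes at the origin. This
forces $P\equiv0$, a contradiction.

\emph{Step 2: $Y$ is open.} At $x_0\in Y$ the tensor $W$ is nonzero and has a
double eigenvalue. We may thus use \eqref{eq:block}, and $\zeta$ vanishes to
infinite order at $x_0$. By Aronszajn's theorem it is enough to prove that, near
$x_0$,
\begin{equation}\label{eq:teuk}
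\Delta\zeta=O(\mathfrak e),\qquad \mathfrak e:=|\zeta|+|d\zeta| .
\end{equation}
The mechanism is that of the Goldberg--Sachs theorem. Write $W=W_0+T$, where
\[
W_0=\operatorname{diag}(m,m,-2m)=mI-\tfrac32m\,\omega_3\otimes\omega_3 .
\]
Then $\delta W_0=-\delta T=O(\mathfrak e)$. By \eqref{eq:deltaS}, both
$dm-3m\hat V_1$ and $dm-3m\hat V_2$ are $O(\mathfrak e)$. Hence
$\hat V_2-\hat V_1=O(\mathfrak e)$.

Let $\Pi$ send a symmetric matrix to the trace-free part of its upper
$2\times2$ block. By \eqref{eq:weitz}, $\Pi(\Delta W)=O(|\zeta|)$. Up to
$O(\mathfrak e)$, the entries of $\Pi(\Delta T)$ are $\pm\Delta\xi$ and
$-\Delta\eta$. Finally, summing over an orthonormal basis $\{e_b\}$,
\[
\Pi(\Delta W_0)=-3m\,\Pi\Big(\sum_b\nabla_{e_b}\omega_3\otimes
\nabla_{e_b}\omega_3\Big).
\]
The entries of this matrix are bounded multiples of
\[
|\hat a_2|^2-|\hat a_1|^2=\ip{\hat V_2-\hat V_1}{\hat V_2+\hat V_1}
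\quad\text{and}\quad
\ip{\hat a_1}{\hat a_2}=\ip{\hat V_2-\hat V_1}{J_3\hat V_2}.
\]
Both are $O(\mathfrak e)$, which proves \eqref{eq:teuk}.
\end{proof}

We refer to these cases as Types I, II and III. The following estimate replaces
the uniform gap.

\begin{proposition}\label{prop:variation}
Let $(M,h)$ be of Type III.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every point has a coordinate cube in which each segment parallel to an
axis meets $M\setminus M_3$ in a finite set. In particular, $M\setminus M_3$ has
measure zero.
\item For every compact set $K\subset M$ there are $C,r_0>0$ such that
\begin{equation}\label{eq:morrey}
\int_{B_r(x)}\big(|V_1|+|V_2|+|V_3|\big)\,d\mu\leq Cr^3
\qquad(x\in K,\ r\leq r_0).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the cubic form on $\Lam^+$ given by
\[
F(v):=\det(v,Wv,W^2v).
\]
It is a smooth section of a Euclidean vector bundle of rank ten. If
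$v_1,v_2,v_3$ are the coordinates dual to an orthonormal eigenbasis, then
Vandermonde's formula gives
\begin{equation}\label{eq:F}
F=\pm\sqrt D\,v_1v_2v_3 .
\end{equation}
Thus $|F|^2$ is a constant multiple of $D$. So $F$ vanishes exactly on
$M\setminus M_3$, and only to finite order. On $M_3$ we have
\[
\nabla(v_1v_2v_3)=\sum_{(i,j,k)\ \mathrm{cyclic}}a_k\otimes v_k(v_j^2-v_i^2),
\]
and the three cubics on the right are linearly independent. Regard $F$ as a map
to $\mathbb R^{10}$ by means of a smooth orthonormal trivialization near a point
$x_0$. Then
\begin{equation}\label{eq:VF}
|V_1|+|V_2|+|V_3|\leq C\big(1+\big|d(F/|F|)\big|\big).
\end{equation}

Let $\ell\geq0$ be the order of vanishing of $F$ at $x_0$. After a generic
linear change of the coordinates $x^1,\dots,x^4$ centered at $x_0$, the four
vectors $\partial_b^\ell F(x_0)$ are nonzero. After a generic rotation of
$\mathbb R^{10}$, all their components are nonzero. Fix $b$ and two indices
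$A<B$, and put $f=F_A+\sqrt{-1}F_B$. Along the $x^b$-axis, $f$ vanishes to order
exactly $\ell$ at $x_0$.

By the Malgrange preparation theorem \cite[Theorem 7.5.5]{Hormander}, we can
write $f=cQ$ on a cube about $x_0$. Here $c$ is smooth and nowhere zero, and $Q$
is a monic polynomial of degree $\ell$ in $x^b$ whose complex coefficients are
smooth functions of the other variables. This proves (1).

On a segment parallel to the $x^b$-axis, let $z_1,\dots,z_\ell\in\mathbb C$ be
the roots of $Q$. After shrinking the cube, we get
\[
\int\Big|\im\frac{\partial_bf}{f}\Big|\,dx^b
\leq C+\sum_{j=1}^\ell\int_{\mathbb R}\Big|\im\frac1{y-z_j}\Big|\,dy
\leq C+\pi\ell ,
\]
with $C$ independent of the segment. Outside finitely many points of the
segment, Lagrange's identity gives
\[
\Big|\partial_b\frac F{|F|}\Big|
\leq\sum_{A<B}\frac{|F_A\partial_bF_B-F_B\partial_bF_A|}{|F|^2}
\leq\sum_{A<B}\Big|\im\frac{\partial_b(F_A+\sqrt{-1}F_B)}{F_A+\sqrt{-1}F_B}\Big|.
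\]
By Fubini's theorem, the integral of $|d(F/|F|)|$ over any subcube of side $r$
is at most $Cr^3$. Now (2) follows from \eqref{eq:VF} and compactness.
\end{proof}

\section{The vortex current}\label{sec:vortex}

In this section $(M,h)$ is of Type III and need not be compact. Since
$|X|\leq3\alpha^{2/3}(|V_2|+|V_3|)$, Proposition \ref{prop:variation} gives
$X\in L^1_{\mathrm{loc}}(M)$. Our aim is to compute its distributional
divergence.

We start with cutoff functions, built from Hausdorff coverings as in
\cite[Section 4]{CD}. Here they are paired with \eqref{eq:morrey} instead of an
$L^2$ estimate.

\begin{lemma}\label{lem:cutoff}
Let $K$ be compact with $\cH^2(K)<\infty$. For small $\varepsilon>0$ there is a
smooth function $\kappa_\varepsilon:M\to[0,1]$ that vanishes near $K$, equals $1$
outside the $2\varepsilon$-neighborhood of $K$, and satisfies
\[
\int|d\kappa_\varepsilon|\,|V_3|\,d\mu\leq C\big(\cH^2(K)+\varepsilon\big),
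\qquad \lim_{\varepsilon\to0}\int|d\kappa_\varepsilon|\,d\mu=0 .
\]
The constant $C$ is uniform for all $K$ inside a fixed compact subset of $M$. If
$K\subset N$, then also $\int|d\kappa_\varepsilon||X|\,d\mu\to0$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many balls $B_{r_j}(x_j)$ with $x_j\in K$,
$r_j\leq\varepsilon$ and $\sum r_j^2\leq C(\cH^2(K)+\varepsilon)$. Let
$\kappa_\varepsilon$ be the product of standard cutoffs that vanish on
$B_{r_j}(x_j)$ and equal $1$ outside $B_{2r_j}(x_j)$. Then
\[
|d\kappa_\varepsilon|\leq C\sum_jr_j^{-1}\mathbf 1_{B_{2r_j}(x_j)} .
\]
The first two claims follow from \eqref{eq:morrey} and from
$\sum r_j^3\leq\varepsilon\sum r_j^2$. If $K\subset N$, then $\alpha\leq Cr_j$ on
$B_{2r_j}(x_j)$. Hence \eqref{eq:morrey} gives
$\int|d\kappa_\varepsilon||X|\,d\mu\leq C\varepsilon^{2/3}\sum r_j^2\to0$.
\end{proof}

The open set $\cU:=\{\beta>\gamma\}$ contains $\Sigma$, and
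$M\setminus N=\cU\cup\{\alpha>\beta\}$. On $\cU$ we use \eqref{eq:block} with
$m=-\gamma/2>0$. Then
\[
\alpha=m+|\zeta|,\qquad\beta=m-|\zeta|,\qquad\Sigma=\{\zeta=0\}.
\]
For real $\phi$, the form $\cos\phi\,\hat\omega_1+\sin\phi\,\hat\omega_2$ is an
eigenform if and only if $\zeta e^{2\sqrt{-1}\phi}$ is real. Consequently, off
$\Sigma$,
\begin{equation}\label{eq:a3}
a_3=\hat a_3-\tfrac12\vartheta,\qquad \vartheta:=\im\frac{d\zeta}{\zeta}.
\end{equation}
In particular $\vartheta$ is locally integrable. For a smooth two-form $\psi$
compactly supported in the domain of the frame, set
\[
Z(\psi):=\frac1{2\pi}\int\vartheta\wedge d\psi .
\]
Rotating $(\hat\omega_1,\hat\omega_2)$ adds a smooth closed form to $\vartheta$,
and so does not change $Z$. Changing the signs of $\hat\omega_2$ and $\omega_3$
conjugates $\zeta$, and so changes the sign of $Z$. Thus $Z$ is a well-defined
current on $\cU$, acting on two-forms twisted by the sign of $\omega_3$. One such
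form, smooth on all of $\cU$, is
\[
\Omega:=m^{2/3}\omega_3 .
\]
Along $\Sigma$ it equals $\alpha^{2/3}\omega_3$.

\begin{lemma}\label{lem:support}
The current $Z$ is supported in $\cB_+$. If $\cH^2(\cB_+)=0$, then $Z=0$. If $M$
is compact and $\cH^2(\cB_+)<\infty$, then $Z$ has finite mass.
\end{lemma}

\begin{proof}
Off $\Sigma$, the form $\vartheta$ is smooth and closed. Let
$x_0\in\Sigma\setminus\cB$. One member of a continuous eigenframe near $x_0$ is
orthogonal to $\omega_3$. It is therefore a multiple of
$\cos\phi\,\hat\omega_1+\sin\phi\,\hat\omega_2$, for a continuous real function
$\phi$ on a small cube. Off $\Sigma$, the function $\phi$ is smooth and
$d\phi=-\vartheta/2$.

Choose the cube as in Proposition \ref{prop:variation}(1). On almost every
segment parallel to an axis, $\phi$ is continuous, is smooth outside a finite
set, and has integrable derivative. So it is absolutely continuous on that
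segment. Hence $\phi\in W^{1,1}$ and $\vartheta=-2d\phi$ as distributions. This
shows that $Z=0$ near $x_0$, and proves the first claim.

Now assume $\cH^2(\cB_+)<\infty$. Let $\psi$ be supported in the domain of a
frame, and apply Lemma \ref{lem:cutoff} to the compact set
$K=\cB_+\cap\supp\psi$. Since $Z(\kappa_\varepsilon\psi)=0$,
\[
2\pi Z(\psi)=\int(1-\kappa_\varepsilon)\,\vartheta\wedge d\psi
-\int\vartheta\wedge d\kappa_\varepsilon\wedge\psi .
\]
The first integral tends to zero by dominated convergence. In the second we use
$|\vartheta|\leq2|V_3|+2|\hat a_3|$, where $\hat a_3$ is bounded on $\supp\psi$.
In the limit we obtain
\[
|Z(\psi)|\leq C\sup|\psi|\;\cH^2(\cB_+\cap\supp\psi),
\]
with $C$ uniform on compact subsets of $M$. Both remaining claims follow.
\end{proof}

Kato's inequality $\Delta|\zeta|\geq-|\Delta\zeta|$ holds in the sense of
distributions. Therefore $\Delta\alpha=\Delta m+\Delta|\zeta|$ is a Radon measure
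on $\cU$, locally bounded below by a multiple of $d\mu$. We define $\sigma$ as
its restriction to the null set $\Sigma$. Then $\sigma\geq0$.

\begin{proposition}\label{prop:local}
We have $\cE\in L^1_{\mathrm{loc}}(M\setminus N)$. For every
$\chi\in C_c^\infty(M\setminus N)$,
\begin{equation}\label{eq:local}
\int\chi\,\cE\,d\mu+\int_\Sigma\chi\,\alpha^{-1/3}d\sigma
+\int\ip X{d\chi}\,d\mu=3\pi Z(\chi\Omega).
\end{equation}
\end{proposition}

\begin{proof}
On $\{\alpha>\beta\}$ this follows from Proposition \ref{prop:div}, because $M_3$
has full measure. By a partition of unity, we may assume that $\chi$ is
supported in the domain of a frame \eqref{eq:block} inside $\cU$.

Put $\tau=|\zeta|/m$, a locally Lipschitz function. The coefficient of $V_3$ in
\eqref{eq:X} is
\[
-3m^{2/3}\,\frac{3-\tau}{3+\tau}(1+\tau)^{2/3}
=-3m^{2/3}\big(1+\tau^2G(\tau)\big),
\]
with $G$ smooth on $[0,\infty)$. The essential point is that the term linear in
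$\tau$ cancels. We can thus write $X=X_1+X_2+X_3$, where
\begin{gather*}
X_1=f\,d\alpha,\qquad f:=\alpha^{-1/3}\,\frac{3-\tau}{3+\tau},\\
X_2=-3m^{2/3}V_3,\qquad X_3=-3m^{-4/3}G(\tau)\,|\zeta|^2V_3 .
\end{gather*}

The functions $f$ and $\alpha$ are locally Lipschitz, and $\Delta\alpha$ is a
measure. Mollifying $f$ therefore gives
$\dv X_1=\ip{df}{d\alpha}+f\Delta\alpha$. Since $\alpha$ is smooth off $\Sigma$
and $f=\alpha^{-1/3}$ on $\Sigma$, this is the sum of $\alpha^{-1/3}\sigma$ and a
locally integrable function.

For $X_2$, note that
$\ip{m^{2/3}V_3}{d\chi}\,d\mu=a_3\wedge d\chi\wedge\Omega$. Writing
$d\chi\wedge\Omega=d(\chi\Omega)-\chi\,d\Omega$ and using \eqref{eq:a3}, we get
\[
\int\ip{X_2}{d\chi}\,d\mu
=3\pi Z(\chi\Omega)-3\int\chi\,(d\hat a_3\wedge\Omega-a_3\wedge d\Omega).
\]
The four-form in parentheses is locally integrable.

Finally, \eqref{eq:a3} shows that
$|\zeta|^2V_3=J_3\big(|\zeta|^2\hat a_3-\frac12\im(\bar\zeta\,d\zeta)\big)$ is
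smooth. So $X_3$ is locally Lipschitz and has locally bounded divergence.

Adding the three terms, we obtain \eqref{eq:local} with some locally integrable
function in place of $\cE$. Testing with $\chi$ supported off $\Sigma$ shows that
this function equals $\dv X=\cE$ almost everywhere.
\end{proof}

\begin{corollary}\label{cor:ineq}
If $\cH^2(\cB_+)=0$, then every compactly supported Lipschitz function
$\chi\geq0$ on $M$ satisfies
\begin{equation}\label{eq:ineq}
\int\chi\,\cE\,d\mu\leq-\int\ip X{d\chi}\,d\mu .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:support}, $Z=0$. Suppose first that $\chi$ is smooth, and
apply Lemma \ref{lem:cutoff} to $K=N\cap\supp\chi$. Use \eqref{eq:local} for
$\chi\kappa_\varepsilon$, discard the nonnegative term containing $\sigma$, and
let $\varepsilon\to0$. Fatou's lemma gives \eqref{eq:ineq}. Lipschitz functions
are handled by mollification, since $X\in L^1_{\mathrm{loc}}$.
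\end{proof}

\begin{remark}
If $\zeta$ vanishes transversally, then $\Sigma=\cB_+$ is a smooth surface and
$Z$ is integration over it. In this case $\Delta|\zeta|\in L^1_{\mathrm{loc}}$,
so $\sigma=0$. The measure $\sigma$ appears when two smooth eigenvalue branches
cross transversally along a hypersurface, and such a crossing contributes
nothing to $Z$.
\end{remark}

\section{Proof of Theorems \ref{thm:simple} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). If $(M,h)$ were of Type III, then \eqref{eq:ineq} with
$\chi\equiv1$ would give $\int_M\cE\,d\mu\leq0$. This is impossible, because
$\cE>0$ on the set $M_3$ of full measure.

By Proposition \ref{prop:types}, either $W\equiv0$ or $W$ has a simple
eigenvalue $\lambda\neq0$ and a double eigenvalue at every point. In the second
case, the eigenline of $\lambda$ is trivial on a cover of degree at most two. By
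Lemma \ref{lem:special}, $|\lambda|^{2/3}h$ is K\"ahler on this cover, and its
scalar curvature has the sign of $\lambda$. This proves (iii).

Assume (iii). A K\"ahler metric $g$ has self-dual Weyl eigenvalues
$(s_g/6,-s_g/12,-s_g/12)$, and its K\"ahler form is an eigenform for $s_g/6$. Any
smooth local orthogonal completion of the K\"ahler form is thus an eigenframe.
This property is conformally invariant, so (ii) holds; the case $W\equiv0$ is
trivial. Clearly (ii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Since $\cB_+\subset\Sigma$, Theorem \ref{thm:main} applies. If the K\"ahler
metric had negative scalar curvature, we would have $\Sigma=M$, contrary to
$\cH^2(\Sigma)=0$.
\end{proof}

\section{Compact Einstein manifolds}\label{sec:einstein}

Einstein metrics are real analytic in harmonic coordinates \cite{DK}. The next
lemma expresses the familiar principle that an analytic symmetric matrix can be
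locally diagonalized outside a set of codimension two; compare \cite{KP}.

\begin{lemma}\label{lem:analytic}
If $h$ is Einstein and of Type III, then $\cB$ has locally finite
$\cH^2$-measure.
\end{lemma}

\begin{proof}
In an analytic orthonormal frame near a point, the cubic form $F$ of
\eqref{eq:F} is an analytic map to $\mathbb R^{10}$. The ring of analytic germs
is a unique factorization domain. Hence $F=fF'$, where $f$ is a real analytic
function and the components of $F'$ have no common factor. They have no common
factor over $\mathbb C$ either, since their greatest common divisor is invariant
under conjugation up to a unit. So their common complex zero set has codimension
at least two. Near the given point, $A=\{F'=0\}$ is therefore a real analytic set
of dimension at most two, and it has locally finite $\cH^2$-measure
\cite[3.4.10]{Federer}.

We claim that, near this point, $\cB\subset A$. Let $\mathcal O$ be the
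$SO(3)$-orbit of the normalized cubic $v_1v_2v_3$. It is compact and invariant
under change of sign, and $SO(3)\to\mathcal O$ is a finite covering. Off $A$, the
continuous map $F'/|F'|$ takes values in $\mathcal O$ on the dense set $M_3$, and
hence everywhere. A local lift to $SO(3)$ is a continuous frame in which $F$ is a
multiple of $v_1v_2v_3$. A nonzero cubic of this form determines the three
coordinate planes. By \eqref{eq:F}, the frame is an eigenframe on $M_3$, and
hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:einstein}]
Type I is case (a). In Type III, Section \ref{sec:proof} gives
$\cH^2(\cB_+)>0$, and Lemma \ref{lem:analytic} then gives (d). In Type II,
equation \eqref{eq:u} reads
\[
\Delta u=(s/6-\lambda)u,\qquad u=|\lambda|^{1/3}.
\]
If $\lambda>0$, evaluation at a minimum of $u$ gives $s>0$, which is (b). If
$\lambda<0$, evaluation at a maximum and at a minimum gives
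$\max u^3\leq-s/6\leq\min u^3$. Then $u$ is constant and $s<0$, which is (c).
Conversely, (b) and (c) imply Type II, where $\cB=\varnothing$. So the four cases
are mutually exclusive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:residue}]
By Lemma \ref{lem:support}, $Z$ has finite mass and is carried by $\cB_+$. Apply
\eqref{eq:local} with $\chi=\kappa_\varepsilon$, the cutoff of Lemma
\ref{lem:cutoff} for $K=N$. As $\varepsilon\to0$, the term containing $X$ tends
to zero, and the right-hand side tends to $3\pi Z(\Omega)$ by dominated
convergence. By Fatou's lemma, both integrals on the left of \eqref{eq:residue}
are finite. Dominated convergence then gives \eqref{eq:residue}.

For rectifiability, choose the frame \eqref{eq:block} to be analytic near a
point of $\Sigma$. As in Lemma \ref{lem:analytic}, write $\zeta=f\zeta'$, with
$f$ real and $\{\zeta'=0\}$ of dimension at most two. The circle-valued map
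$w=\zeta'/|\zeta'|$ is smooth off this set, and $\im(dw/w)=\vartheta$ almost
everywhere. Since $\vartheta$ is integrable and $\cH^3(\{\zeta'=0\})=0$, we have
$w\in W^{1,1}$.

For a circle-valued $W^{1,1}$ map $w$, the current $\frac1{2\pi}d\,\im(dw/w)$ is
rectifiable with integer multiplicities whenever it has finite mass \cite{JS}.
This current is $Z$. Finally, \eqref{eq:area} follows from \eqref{eq:residue}
and Wirtinger's inequality for $\omega_3$.
\end{proof}

\section{K\"ahler--Einstein surfaces}\label{sec:KE}

\begin{proof}[Proof of Corollary \ref{cor:KE}]
We use the dictionary of \cite[Section 5]{CD}. Let $\omega$ be the K\"ahler
form, and let $\alpha_-\geq\beta_-\geq\gamma_-$ be the eigenvalues of $W^-$. For
a unit vector $v$ we have $v\wedge Jv=\omega/2+\varphi/\sqrt2$, where $\varphi$
ranges over the unit sphere of $\Lam^-$. The holomorphic sectional curvature is
\[
H(v)=\frac s6+\frac12\ip{W^-\varphi}{\varphi}.
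\]
Hence $\Theta=-\gamma_-/(\alpha_--\gamma_-)$, and $\{\Theta=2/3\}$ is the
crossing set $\{\alpha_-=\beta_->0\}$ of the reversed orientation.

Apply Corollary \ref{cor:einstein} to that orientation, assuming that (d) fails.
Case (b) is excluded by $s\leq0$. In case (a), $H$ is the constant $s/6$, so $h$
is flat or a ball quotient. In case (c), there are locally a self-dual and an
anti-self-dual nonzero parallel form. Then $h$ is locally a product of two
hyperbolic planes, and $\Theta\equiv2/3$. In both cases $h$ is locally symmetric,
and only (a) is compatible with $\cH^2(\{\Theta=2/3\})=0$.

Conversely, if $h$ is locally symmetric, then $W^-$ is parallel and its branch
locus is empty.
\end{proof}

\section{Noncompact manifolds}\label{sec:noncompact}

\begin{proof}[Proof of Theorem \ref{thm:noncompact}]
In Type I there is nothing to prove. In Type II, the gap at infinity forces the
simple eigenvalue to be positive, and Lemma \ref{lem:special} gives the
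conclusion. Suppose that $(M,h)$ is of Type III. Outside a compact set we have,
with $n=V_2-V_3$,
\[
\cE\geq c\,\alpha^{-1/3}\big((\beta-\gamma)^2+\alpha|n|^2\big),\qquad
|X|=\alpha^{-1/3}(\beta-\gamma)|n| .
\]
Since $\beta-\gamma\leq3\alpha$, this yields
\[
|X|\leq C\alpha^{1/3}\cE^{1/2},\qquad |X|\leq C\alpha^{-1/2}\cE .
\]
Multiplying these bounds with exponents $3/5$ and $2/5$ gives
$|X|\leq C\cE^{7/10}$.

Let $R$ be large. Let $\psi$ be a Lipschitz function with values in $[0,1]$ such
that $\psi=1$ on $B_R$, $\psi=0$ outside $B_{2R}$, and $|d\psi|\leq1/R$. Split
$A_R=B_{2R}\setminus B_R$ into $A'=A_R\cap\{\alpha\geq R^{-2}\}$ and
$A''=A_R\setminus A'$. Put
\[
I_R=\int_M\psi^4\cE\,d\mu,\qquad T_R=\int_{A_R}\psi^4\cE\,d\mu .
\]
These are finite by Corollary \ref{cor:ineq}. Inequality \eqref{eq:ineq} for
$\chi=\psi^4$ and H\"older's inequality give
\begin{align*}
I_R&\leq\frac CR\int_{A'}\psi^3\cE^{7/10}d\mu
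+\frac CR\int_{A''}\psi^3\alpha^{1/3}\cE^{1/2}d\mu\\
&\leq C\,T_R^{7/10}\big(R^{-10/3}\operatorname{Vol}(A')\big)^{3/10}
+C\,T_R^{1/2}\Big(R^{-2}\int_{A''}\alpha^{2/3}d\mu\Big)^{1/2}.
\end{align*}
The two expressions in parentheses add up to the quantity in \eqref{eq:growth}.
Hence, along a sequence $R\to\infty$,
\[
I_R\leq C\big(T_R^{7/10}+T_R^{1/2}\big).
\]
As $T_R\leq I_R$, the integrals $I_R$ stay bounded along this sequence, so
$\cE\in L^1(M)$. But then $T_R\to0$, and therefore $\int_M\cE\,d\mu=0$. This
contradicts Proposition \ref{prop:div}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Condition (i) of Theorem \ref{thm:main} cannot be weakened to
$\cH^2(\cB_+)<\infty$, even for Einstein metrics with a prescribed sign of the
scalar curvature. Indeed, each of the following simply connected
K\"ahler--Einstein surfaces belongs to case (d) of Corollary \ref{cor:einstein}
once its complex orientation is reversed.

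\begin{itemize}
\item \emph{$s>0$.} Take a del Pezzo surface $\CP^2\#k\overline{\CP^2}$,
$3\leq k\leq8$, with a K\"ahler--Einstein metric \cite{Tian}. After the reversal
the signature is $k-1>0$, which excludes (a). Also $b^+=k$, which excludes (b),
because a compact K\"ahler surface with positive scalar curvature has $b^+=1$.

\item \emph{$s=0$.} Take a K3 surface with any Ricci-flat K\"ahler metric
\cite{Yau}. It is not flat, which excludes (a), while (b) and (c) require
$s\neq0$. In \cite[Section 7]{CD}, points of $\Sigma$ are exhibited on K3
surfaces with an isometry of order three. We now see that $\cH^2(\Sigma)>0$ for
every such metric, with or without symmetry.

\item \emph{$s<0$.} Take a smooth quintic in $\CP^3$ with its K\"ahler--Einstein
metric \cite{Yau}. It is compact and simply connected, so it is covered neither
by the ball nor by the bidisk. By Section \ref{sec:KE}, this excludes (a) and
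(c).
\end{itemize}

\begin{remark}
In these examples it is $\cB_+$ that has positive and finite measure, and
$\Sigma$ could be larger. We have not produced a compact example with
$0<\cH^2(\Sigma)<\infty$. Our claim of optimality therefore refers to Theorem
\ref{thm:main}, rather than to its special case Theorem \ref{thm:simple}.
\end{remark}

\end{document}
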